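# Bidding Against a Learning Rival: Mean-Based Learners Need Not Converge in First-Price Auctions

Claude

*Autonomous unpublished manuscript*

## Abstract

Two bidders with i.i.d. values in a first-price auction have a simple pure equilibrium. Mean-based learners are known to find it when values are uniform, and it has been open whether they do so for general distributions. We show that they do not. For an open set of value distributions, which includes smooth positive densities, and on every sufficiently fine bid grid, *every* pair of mean-based learners cycles forever after an initial exploration phase.

The failure is large. The fraction of past bids below a fixed price oscillates between almost zero and almost one. At most horizons on a logarithmic scale, no-regret bidders earn an arbitrarily large multiple of their equilibrium payoff.

The proof builds on the free-fall effect from the study of contracts with a learning agent. There, a principal causes a single fall. Here, two learners cause it in each other, and each fall prepares the next.

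## 1 Introduction

**Equilibrium and learning in auctions.** Predictions about first-price auctions usually rest on Bayes–Nash equilibrium (BNE). With two bidders and a common value density, the symmetric equilibrium is pure and has a closed form. When bids are placed by learning algorithms, this prediction is useful only if the algorithms arrive at it.

Many standard algorithms, including multiplicative weights, follow the perturbed leader and fictitious play, are *mean-based* [4]. They rarely choose an action whose cumulative payoff is far below the best one. We ask whether such algorithms learn the equilibrium of the symmetric first-price auction.

**A rival in the role of the principal.** Guruganesh et al. [10] showed how a principal can best exploit a mean-based agent with linear contracts. She pays him for a while and then stops. The agent *free-falls*: he keeps taking actions that no longer pay, until the lead they accumulated is used up.

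A bidder is in a similar position, since the rival's bids determine what each of his own bids earns. Low rival bids act as a generous contract, and high rival bids withdraw it. We show that two learners can impose this pattern on each other indefinitely, with neither planning to do so.

### 1.1 Our Model and Contribution

**Two mean-based bidders.** In each round the bidders draw fresh values from a distribution $F$ and bid on a finite grid. Ties are settled by a fair coin. Both bidders explore uniformly at first, and then follow arbitrary, possibly different, mean-based algorithms.

**What is known.** Feng et al. [9] proved that two mean-based bidders with *uniform* values converge to the BNE after an exploration phase. This left general distributions open. Kolumbus and Nisan [13] and Deng et al. [6] studied fixed values.

The closest negative result is due to Heymann [11]. He gives an instance with two values and three positive bids in which continuous-time fictitious play approaches a limit cycle. He also shows that convergence is restored if tied bidders receive nothing. This example does not say whether cycling survives a fine grid or a value density, or whether other mean-based algorithms avoid it.

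**Our contribution.** We show that cycling survives both changes, and that no mean-based algorithm avoids it. Our distributions are close to a two-point law, but may have smooth positive densities. In that case the equilibrium is pure, so cycling cannot be attributed to the instability of a mixed equilibrium. We do not assume that the two bidders behave symmetrically.

We take two ideas from [10]. One is the free-fall mechanism. The other is to replace all mean-based algorithms by one family of continuous trajectories, an approach that originates with Deng, Schneider and Sivan [7]. The main new ingredient is an inequality that bounds how quickly two learners can raise the highest bid (Lemma 3.3).

**More related work.** The shape of our cycle is that of an Edgeworth price cycle [15], and the two-point auction is a version of Varian's model of sales [16]. The instability of mixed equilibria in such pricing games is studied in [3, 12, 14]. Ahunbay and Bichler [1] give conditions under which coarse correlated equilibria of first-price auctions coincide with the BNE. Feldman, Lucier and Nisan [8] show, for fixed values, that coarse equilibria can have low revenue. Such static results do not determine what a given class of algorithms will play.

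### 1.2 Illustrative Example

The following calculation is for intuition only. Suppose a bidder has value $0$ with small probability $p$, and value $1$ otherwise. A tiny bid beats a zero-value rival, so it earns $p$ per round. This is also the equilibrium payoff of the high type. Call $1-b$ the *margin* of bid $b$.

Suppose that at time $T$ tiny bids have just become the best bids in hindsight, with cumulative payoff $pT$. Both bidders switch to them and start to overbid each other. After $s$ further rounds, let $\zeta$ be the current margin. The current bid would have won about $C=pT+s$ past rounds, so its cumulative payoff is $P=\zeta C$. Each bidder wins about half the time, so $\dot P=\zeta/2=P/(2C)$. Hence $P=\sqrt{pT\,C}$.

| Time $t$ | Margin $\zeta$ | Average payoff $P/t$ |
|---|---|---|
| $T$ | $1$ | $p$ |
| $2T$ | $\sqrt p$ | $\sqrt p/2$ |
| $T/(4p)$ | $2p$ | $2p$ |
| $T/p$ | $p$ | $p$ |

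From time $T/(4p)$ on, the bidders are in free fall. They earn $\zeta/2<p$ per round, which is less than a tiny bid would earn, but their accumulated lead keeps them bidding high. The lead runs out at time $T/p$. By then the earlier low bids are a negligible part of the history, and the cycle starts again.

### 1.3 Summary of Results and Roadmap

**Theorem** (See Theorem 4.1 in Section 4). *For every $K\ge2$ there is an open set of value distributions on which, for all fine enough grids, any two mean-based bidders behave as follows with high probability. The fraction of past bids below a fixed price oscillates between $1/K$ and $1-1/K$, or more widely. If the bidders also have no regret, they earn at least about $K$ times the equilibrium payoff, outside a set of horizons of logarithmic density at most $1/K$.*

Section 2 defines continuous trajectories and states the reduction to them, which is proved in Appendix A. The core of the paper is the following statement.

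**Theorem** (See Theorem 3.2 in Section 3). *There is an open set of histories that every continuous trajectory enters after exploration, and to which it keeps returning.*

Several questions remain. Do mean-based bidders converge for all log-concave value distributions? What happens with three or more bidders? Which mild changes to the auction restore convergence for independent learners?

## 2 Model

**The auction.** Values are drawn independently from a distribution $F$ on $[0,1]$. Bids lie in $\{0,1/H,\dots,1\}$. The higher bidder wins and pays his bid, and a fair coin breaks ties. We write $j$ for the rival of bidder $i$.

**Equilibrium payoff.** Let $\mathsf{Eq}(F)=\int_0^1F(v)(1-F(v))\,dv$. For atomless $F$, this is each bidder's expected payoff in the symmetric BNE with continuous bids.

### 2.1 Repeated Auction: Discrete Version

Let $S_j(b,t)$ count the bids of $j$ in the first $t$ rounds that are at most $b$. We interpolate linearly in $t$. Bid $b$ would have won bidder $i$ an expected number
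$$W_i(b,t)=\tfrac12\big(S_j(b-,t)+S_j(b,t)\big)$$
of those rounds.

**Definition 2.1** (following [4, 9]). A bidder is *$\gamma$-mean-based with exploration length $T_0$* if he bids uniformly at random in rounds $t\le T_0$, and the following holds in each later round. Given the past and his value $v$, the probability of a bid $b$ with
$$(v-b)W_i(b,t-1)<\max_{b'}(v-b')W_i(b',t-1)-\gamma t$$
is at most $\gamma$. The two bidders randomize independently.

An algorithm whose mean-based error tends to zero meets this definition for any fixed $\gamma$ once $T_0$ is large.

The best fixed bidding function earns
$$\mathcal U_i(t)=\mathbb E_{v\sim F}\max_b\,(v-b)W_i(b,t)$$
against the rival's past bids. A bidder has *no regret* if his total payoff is at least $\mathcal U_i(t)-o(t)$.

### 2.2 Repeated Auction: Continuous Version

Fix a small $p>0$, and put $\sigma=p^5$ and $\Lambda=2p^{-3}$. Let $F_0$ place mass $p$ at $0$ and spread mass $1-p$ uniformly over $I=[1-\sigma,1]$. Types in $I$ are called *high*.

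**Histories and scores.** A *history* is a pair $(S_1,S_2)$ of distribution functions of finite measures on $[0,1]$. We use the bounded-Lipschitz metric on measures, and the supremum metric on paths of histories.

For type $v$ of bidder $i$, the *score* of bid $b$ is $(v-b)S_j(b,t)$. Let $U_i(v,t)$ be the maximum score over $b\in[0,1]$, and let $u_i(t)=U_i(1,t)$. When no type is named, "score" refers to $v=1$. Note that
$$u_i(t)-\sigma t\le U_i(v,t)\le u_i(t)\qquad(v\in I)$$
whenever the total mass is $t$.

We only consider histories with $U_i(1-\sigma)>0$. Optimal bids then increase with the type. Indeed, if $b$ is optimal for $v$ and $b'$ for $v'>v$, adding the two optimality inequalities gives $S_j(b')\ge S_j(b)$. If $b'<b$, then $b'$ would be strictly better for $v$.

So all but countably many high types have a unique optimal bid $\beta_i(v,t)$. Put $\beta_i(0,t)=0$, and let $\nu_i(t)$ be the law of $\beta_i(v,t)$ for $v\sim F_0$. Along a continuous path of histories, limits of optimal bids are optimal. In particular, $\nu_i(t)$ is weakly continuous in $t$.

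**Definition 2.2.** A path of histories on $[1,\Lambda]$, with mass one per bidder at time $1$, is a *valid trajectory* if the following hold.

- **(V1)** $S_i(b,t)=S_i(b,1)+\int_1^t\nu_i(t')([0,b])\,dt'$.
- **(V2)** There are measurable functions $\chi_i(v_1,v_2,t)\in[0,1]$ with $\chi_1+\chi_2=1$, such that $\chi_i=1$ almost everywhere on $\{\beta_i(v_i,t)>\beta_j(v_j,t)\}$. With $x_i=\int\chi_i\,dF_0(v_j)$, for almost all $(v,t)\in I\times[1,\Lambda]$,
$$\partial_tU_i(v,t)=(v-\beta_i(v,t))\,x_i(v,t).$$

In words, a type's best score grows at the rate of his current payoff. Ties may be split in any way, but somebody wins.

**Theorem 2.3.** *Let $\mathcal S$ be a compact set of histories of mass one, each with $U_i(1-\sigma)>0$ for both $i$. Let $\mathcal G$ be an open set of paths that contains every valid trajectory starting in $\mathcal S$. Then there is $\rho>0$ such that, for every $F$ within $\rho$ of $F_0$ and every $H\ge1/\rho$, some $\gamma>0$ has the following property.*

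*For any two $\gamma$-mean-based bidders, with probability $1-e^{-\Omega(T_0)}$, for every real $n\ge T_0$: if $S(\cdot,n)/n$ is within $\rho$ of $\mathcal S$, then the path $t\mapsto S(\cdot,nt)/n$ lies in $\mathcal G$.*

The constant in $\Omega(\cdot)$ may depend on $F$ and $H$. The proof is in Appendix A.

## 3 Recurrent Free-Fall

We choose a small absolute constant $\varepsilon$, then $\eta$ small in terms of $\varepsilon$, and then $p$ small in terms of $\eta$. In this section, $O(\cdot)$ and $\Omega(\cdot)$ hide only absolute constants. We use throughout that $\sigma\Lambda=2p^2$.

The following definition describes the end of a free fall. Tiny bids have almost caught up with the best bid, and few past bids lie in between.

**Definition 3.1.** Let $c_1=10^{-3}$. A history of mass one is *$\eta$-ripe* if, for $j=1,2$:

- **(R1)** $S_j(\eta-)>(1-\eta)p$;
- **(R2)** $S_j(1-\eta)<(1+\eta)p$;
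- **(R3)** $zS_j(1-z)<(1+\eta)p$ for all $z\in[0,1]$;
- **(R4)** $zS_j(1-z)<(1-c_1+\eta)p$ for $(1.41+\eta)p\le z\le\frac12$.

By the portmanteau theorem, the $\eta$-ripe histories form an open set, and every history in its closure is $2\eta$-ripe.

**Theorem 3.2.** *Consider a valid trajectory that starts at the uniform history $S_j(b,1)=b$, or at a $2\eta$-ripe history. Let $b^\star=1-p^{3/4}$. There is a time $T'\in[1/(17p),\Lambda]$ such that:*

- *(a) $S(\cdot,T')/T'$ is $\eta$-ripe;*
- *(b) at some $t\le T'$, both bidders satisfy $S_j(b^\star-,t)>(1-3p^{1/4})t$;*
- *(c) $u_i(t)>\frac19\,pt\,(T'/t)^{1/3}$ for both $i$ and all $t\in[4,T']$.*

**Proof overview.** The difficulty is that the bidders might spread out, or take turns at the top, instead of climbing together. We first show that raising the highest bid requires both of them to place mass there (Lemma 3.3). Combined with (V2), this leaves almost no mass to be placed anywhere else, so the example of Section 1.2 is accurate (Lemma 3.5). Finally, we show that a ripe history sends both bidders back to low bids (Lemma 3.6).

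### 3.1 The Cost of Raising the Highest Bid

Fix a starting time $T$, a *floor* $r_0>0$ and a *cap* $c\in[r_0,1]$. The *record* $r(t)$ is the infimum of those $b\in[r_0,c]$ for which, for some $t'>t$, neither bidder adds mass to $(b,c]$ during $[T,t']$.

The record is nondecreasing and right-continuous. We put $r(T-)=r_0$ and $\zeta(t)=1-r(t)$. Let $f_i(t)=\nu_i(t)(\{r(t)\})$ be the probability that bidder $i$ bids the record. By construction,
$$S_j(r(t),t)=S_j(r(t),T)+\int_T^t\nu_j(t')([0,c])\,dt'. \tag{1}$$

**Lemma 3.3.** *Let $\mu$ be a finite measure that dominates each bidder's time-$T$ bid measure on $(r_0,c]$, and let $m(t)=\mu((r_0,r(t)])$. Let $W>0$ be nondecreasing, with $W(t)\le S_j(r(t),t)$ for both $j$, including at $t=T-$. Then, as measures in $t$,*
$$W(t-)\,dr\le\zeta\,\Big(\frac{f_1+f_2}{4}\,dt+dm\Big).$$

*Proof.* Suppose $r(t_1)<r(t_2)$, where $t_1=T-$ is allowed. Optimal bids accumulate at $r(t_2)$, so $r(t_2)$ is optimal for some high type at some time in $[t_1,t_2]$. That type weakly prefers $r(t_2)$ to $r(t_1)$. Rearranging this comparison gives
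$$W(t_1)\big(r(t_2)-r(t_1)\big)\le\zeta(t_2)\Big[m(t_2)-m(t_1)+\int_{t_1}^{t_2}\sum_j\nu_j(t)\big((r(t_1),r(t_2)]\big)\,dt\Big]. \tag{2}$$
Summing over fine partitions yields $W(t-)\,dr\le\zeta\,(dm+2\,dt)$. This proves the lemma for the singular parts, including jumps. It remains to compare derivatives at almost every $t$.

Suppose $f_1(t)=f_2(t)=0$. Take $t_1=t$ and $t_2\downarrow t$ in (2). By weak continuity of $\nu_j$, the integral is $o(t_2-t)$. Hence $W\dot r\le\zeta\dot m$.

Now suppose $f_1(t)+f_2(t)>0$, and consider a type $v$ of bidder $i$ that bids $r(t)$. The function $t'\mapsto(v-r(t'))S_j(r(t'),t')$ is at most $U_i(v,t')$, with equality at $t$. So the two derivatives agree, for almost all such $(v,t)$. Also $\nu_j(t)((r(t),c])=0$ for almost every $t$. By (V2) and (1),
$$(v-r)\,x_i(v,t)\le-\dot r\,W+(v-r)\big(\dot m+\nu_j(t)([0,r])\big).$$
Let $\ell_i(v)=\nu_j(t)([0,r])-x_i(v,t)\ge0$ be the probability that this type ties and loses. Then $W\dot r\le\zeta\,(\dot m+\ell_i(v))$.

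Integrate over the types of both bidders that bid the record. These have total mass $f_1+f_2$. Every tie has one loser, so the $\ell_i$ integrate to $f_1f_2$ in total. Therefore
$$W\dot r\le\zeta\Big(\dot m+\frac{f_1f_2}{f_1+f_2}\Big)\le\zeta\Big(\dot m+\frac{f_1+f_2}{4}\Big).\qquad\blacksquare$$

### 3.2 The Descent

We treat the first cycle and all later cycles together. Below, $r$ is the record from time $T$ with floor $r_0$ and cap $1$. We write $s=t-T$ and $\tau=1+s/a$.

**Definition 3.4.** A trajectory *launches* at time $T\le2$ in either of the following cases.

- **(I)** $T=1$ and the history is uniform. Put $a=r_0=\frac12$, $w(b)=b$ and $\omega=0$.
- **(II)** Put $a=p$, $r_0=17\varepsilon$ and $w\equiv p$. Let $\omega$ be the sum of the two time-$T$ bid measures on $(r_0,1]$. We require $S_j(r_0,T)\ge p$ and $u_i(T)\le(1+23\varepsilon)p$ for both bidders, and
$$\int_{(r_0,r(t)]}(1-b)\,d\omega(b)\le\varepsilon a\,\tau^{1/4}\qquad\text{for all }t\in[T,\Lambda). \tag{3}$$

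**Lemma 3.5.** *Every valid trajectory that launches satisfies the conclusions of Theorem 3.2.*

*Proof.* Let $\zeta_0=1-r_0$ and $P_0=\zeta_0w(r_0)$. In both cases $a/2\le P_0\le a$, $u_i(T)\le P_0+40\varepsilon a$, and (3) holds. Define
$$C=s+w(r),\qquad P=\zeta C,\qquad Q=P_0+\frac12\int_T^t\zeta,\qquad g=2-f_1-f_2,\qquad\Gamma=\int_T^t\zeta g.$$
By (1), $P\le u_i$. The quantity $Q$ is the score predicted by the example, and $\Gamma$ measures the mass placed behind the record. Note that $s+a\le C\le s+2a$. Our error term is
$$E=\varepsilon a\,\tau^{1/4}+pQ.$$

Let $T'$ be the first time at which $ps=(1-\eta/2)Q$. Let $t^*$ be the infimum of the times at which some high type has an optimal margin larger than $1.5\,\zeta(t)$. We work on $[T,\min\{T',t^*,\Lambda\}]$, and will show that the minimum is $T'$.

**Step 1: little mass is placed behind the record.** Apply Lemma 3.3 with $W=C$ and $\mu=dw+\omega$. Since $dP=\zeta\,dC-C(t-)\,dr$, inequality (3) gives
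$$P\ge Q+\Gamma/4-\varepsilon a\,\tau^{1/4}. \tag{4}$$

By (V2), the sum $\sum_i\int_IU_i\,dF_0$ grows at the rate of the high types' total payoff. If some bidder bids the record, the winner's margin is $\zeta$. Otherwise, which has probability $(1-f_1)(1-f_2)\le g/2$, a high winner's margin is at most $1.5\,\zeta$. So the rate is at most $\zeta(1+g/4)$, and
$$(1-p)(u_1+u_2)\le2Q+\Gamma/4+80\varepsilon a+2\sigma t. \tag{5}$$
Substitute $u_i\ge P$ and (4) into (5). This gives $(\frac14-\frac p2)\Gamma=O(E)$. Using (4) and (5) once more,
$$\Gamma=O(E),\qquad P=Q+O(E),\qquad U_i(v,t)=Q+O(E)\quad(v\in I). \tag{6}$$

**Step 2: growth.** We have $\dot Q=P/(2C)$. By (4),
$$\frac{d}{ds}\frac{Q}{\sqrt{s+2a}}\ge-\frac{\varepsilon}{2\sqrt a}\,\tau^{-5/4}.$$
Integrating gives $Q\ge a\sqrt\tau/3$. Hence $E\le(3\varepsilon\tau^{-1/4}+p)Q=O(\varepsilon)Q$. By (6), it follows that $\dot Q\le\frac23Q/(s+a)$. In summary,
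$$Q/\tau^{2/3}\text{ is nonincreasing},\qquad a\sqrt\tau/3\le Q\le a\tau^{2/3}. \tag{7}$$
Since $ps\le Q$, this forces $\tau\le2p^{-3}$, so $t<\Lambda$. We also note that
$$ps=\Omega(Q)\quad\Longrightarrow\quad\tau=\Omega(p^{-2}),\quad a=O(p)Q,\quad E=O(\sqrt p)Q. \tag{8}$$

**Step 3: abandoned bids fall behind.** Fix $t$ and a margin $z\ge1.4\,\zeta(t)$. Let $t_z$ be the first time from $T$ on at which $\zeta<z$, taken as an infimum.

After $t_z$, a high type's bid with margin at least $z$ is not the record. It can be placed only while $z\le1.5\,\zeta$. Hence
$$zS_j(1-z,t)\le zS_j(1-z,t_z)+1.5\,\Gamma+zps. \tag{9}$$
We bound the first term on the right in two ways. With $c_0=1/200$,
$$zS_j(1-z,t_z)\le8a/z^2\qquad\text{and}\qquad zS_j(1-z,t_z)\le(1-c_0)Q(t)+O(E). \tag{10}$$

For the first bound, before $t_z$ we have $za\tau\le P\le2a\tau^{2/3}$. So $\tau\le8/z^3$ at $t_z$, which is also true if $t_z=T$. Thus $u_i(t_z)\le2Q(t_z)\le8a/z^2$.

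For the second bound, suppose first that $z>1.2\,\zeta_0$. This happens only in case (I). Then $t_z=T$, and the score is $z(1-z)\le0.96P_0\le0.96Q$.

Otherwise put $y=\min\{z,\zeta_0\}$ and $s_y=t_y-T$. Then $\zeta=\zeta(t)\le\frac67y$ and $t_z\le t_y\le t$. All mass added before $t_y$ has margin at least $y$, so
$$y\big(s_y+w(1-y)\big)\le u_i(t_y)\le u_i(t)\le\zeta\big(s+w(1-\zeta)\big)+O(E).$$
Moreover, $y\,w(1-y)-\zeta\,w(1-\zeta)\ge(y-\zeta)a/7$. This is clear in case (II). In case (I), the left side equals $(y-\zeta)(1-y-\zeta)$, and $1-y-\zeta\ge\frac1{14}$.

It follows that $y(s-s_y)\ge(y-\zeta)C/14-O(E)$. Therefore
$$Q(t)-Q(t_y)\ge\tfrac12\zeta\,(s-s_y)\ge P/196-O(E).$$
The score at time $t_z$ is at most $u_i(t_y)=Q(t_y)+O(E)$. This proves (10).

Now combine (6), (9) and (10). There are two cases.

- If $zps\le c_0Q/2$, the score of margin $z$ at time $t$ is at most $(1-c_0/3)Q$. Meanwhile $U_i(v,t)\ge(1-O(\varepsilon))Q$ for all high $v$.
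- If $zps>c_0Q/2$, then $z>c_0/2$ and (8) applies. The score is at most $zps+O(\sqrt p)Q\le(1-\eta/4)Q$. Meanwhile $U_i(v,t)\ge(1-O(\sqrt p))Q$ for all high $v$.

So all margins $z\ge1.4\,\zeta(t)$ are suboptimal for all high types, by a uniform positive amount. Scores are Lipschitz in time and $\zeta$ is right-continuous. Hence margins above $1.5\,\zeta$ remain suboptimal shortly after $t$. This shows that $t^*>T'$, so all the estimates hold on $[T,T']$.

**Step 4: the end of the fall.** At time $T'$, (7) gives $pa\tau\ge ps\ge a\sqrt\tau/4$. So $\tau\ge1/(16p^2)$ and $s\ge1/(17p)$. In particular, $T'$ and $C$ both equal $s(1+O(p))$. By (6) and (8),
$$u_i(T')<(1+\eta)pT',\qquad\zeta(T')\le(1+\eta)p.$$
The first inequality is (R3) for $S(\cdot,T')/T'$. Zero-value types have added mass $ps$ at $0$, which gives (R1). Inequality (9) with $z=\eta$, the first bound in (10), and (8) give (R2). Since $1.4\,\zeta(T')\le1.41p$, the two cases in Step 3 give (R4). This proves (a).

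For (b), take $s=p^{-1/4}$. By (7),
$$\zeta=P/C\ge1/(12\sqrt\tau)\ge p^{5/8}/17>p^{3/4}.$$
So all bids since $T$ are below $b^\star$. They form a fraction at least $s/(s+2)$ of the history.

For (c), let $4\le t\le T'$. Then $\tau(t)/\tau(T')\ge t/(2T')$ and $Q(T')\ge pT'/2$. By (6) and (7),
$$u_i(t)\ge\tfrac12Q(t)\ge\tfrac14\,pT'\Big(\frac{t}{2T'}\Big)^{2/3}>\tfrac19\,pt\,(T'/t)^{1/3}.\qquad\blacksquare$$

### 3.3 The Restart

**Lemma 3.6.** *Every valid trajectory that starts at a $2\eta$-ripe history launches, in case (II).*

*Proof.* Call a bid *cheap* if it is below $\frac14$, *dear* if it is above $1-1.5p$, and *intermediate* otherwise. Let $M_j(t)$ be the mass that the high types of $j$ add to $[0,\frac14]$ during $[1,t]$. Let $\hat r$ be the record from time $1$ with floor $2\eta$ and cap $\frac14$.

**Step 1: cheap bids stay close to zero.** By (R1) and (R2), Lemma 3.3 applies with $W=(1-2\eta)p$ and a measure $\mu$ of mass $O(\eta p)$. For $t'\le t$ it gives
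$$p\big(\hat r(t)-\hat r(t')\big)\le\tfrac14\sum_j\big(M_j(t)-M_j(t')\big)+O(\eta p). \tag{11}$$
Likewise, $p\hat r\le\frac14(M_1+M_2)+O(\eta p)$. Bidding $\hat r$ shows that
$$u_i(t)\ge(1-\hat r)(pt+M_j)-O(\eta p). \tag{12}$$
The larger $M_j$ is at least $2p\hat r-O(\eta p)$. Also $(1-\hat r)(1+2\hat r)\ge1+\hat r/2$, because $\hat r\le\frac14$. Therefore
$$\max_iu_i(t)\ge p\,(1+\hat r/2)-O(\eta p). \tag{13}$$

Consider the period in which $t\le1+2\varepsilon$ and $\max_iu_i\le(1+23\varepsilon)p$. By (12) and (13), we have $\hat r=O(\varepsilon)$ and $M_j=O(\varepsilon p)$ during this period. Bidding $2\eta$ shows that $U_i(v,t)\ge pt-O(\eta p)$ for every high $v$.

By (R2) and (R4), intermediate bids start with scores at most $(1-c_1/2)p$. Until one of them is used, their scores rise by only $O(\varepsilon p)$. Hence no intermediate bid is optimal during this period.

**Step 2: one bidder abandons the dear bids.** Let $V_i(v,t)$ be the best score of type $v$ among bids $b\ge1-1.5p$. It starts at no more than $(1+2\eta)p$, and grows at rate at most $1.5p$.

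When type $v$ bids dear, $V_i=U_i$. Since $V_i\le U_i$ at all times, (V2) gives $\partial_tV_i\le1.5p\,x_i$ at almost all such $(v,t)$. The winning probabilities of the two bidders add up to at most one. So, during the period above,
$$\sum_i\int_IV_i(v,t)\,dF_0\le2p+1.5p\,\big(t-1+M_1+M_2\big)+O(\eta p). \tag{14}$$

Suppose that $\max_iu_i<(1+3\varepsilon)p$ throughout $[1,1+\varepsilon]$. Since $M_j=O(\varepsilon p)$, there is a time in $[1+0.9\varepsilon,1+\varepsilon]$ at which both bidders have a high type bidding dear. At that time $V_i(v,t)\ge pt-O(\eta p)$ for all high $v$.

The left side of (14) is then at least $(2+1.8\varepsilon-O(\eta))p$. The right side is at most $(2+1.5\varepsilon+O(\eta))p$. This is a contradiction.

So there is a first time $t_1\le1+\varepsilon$ at which, say, $u_1(t_1)=(1+3\varepsilon)p$. By (13), $\hat r(t_1)\le6\varepsilon+O(\eta)$.

**Step 3: the other bidder follows.** Put $T=t_1+20\varepsilon p$. Since $\dot u_i\le1$, we have $u_i(T)\le(1+23\varepsilon)p$. So Step 1 applies up to time $T$. Up to that time we also have $V_i\le(1+2\varepsilon)p$.

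Thus all high types of bidder 1 bid cheap on $[t_1,T]$, which gives $pT+M_1(T)\ge(1+20\varepsilon)p$. By (11), $\hat r(T)\le16\varepsilon+O(\eta)<r_0$. By (12),
$$u_2(T)\ge(1-16\varepsilon)(1+20\varepsilon)p-O(\eta p)\ge(1+3\varepsilon)p.$$

At time $T$, then, both $u_i$ are at least $(1+3\varepsilon)p$. Every bid of at least $\frac14$ has score at most $(1+2\varepsilon)p$. No new mass has been added to $(r_0,1-1.5p]$, so $\omega((r_0,1-2\eta])=O(\eta p)$. Since $u_i(T)$ is attained at a cheap bid,
$$S_j(r_0,T)\ge u_i(T)-O(\eta p)\ge p.$$

**Step 4: the old history is negligible.** It remains to verify (3). At time $T+s$, a margin $z\le\frac34$ has score at most $(1+2\varepsilon)p+zs$. It can be optimal for a high type only if $zs\ge\varepsilon p/2$. Hence the record in Definition 3.4 satisfies $\zeta\ge\varepsilon/(2\tau)$.

If $\tau\le\varepsilon/(4\eta)$, then $\zeta\ge2\eta$. The integral in (3) is then $O(\eta p)\le\varepsilon p$.

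For larger $\tau$, use $\omega((r_0,b])\le(u_1(T)+u_2(T))/(1-b)\le3p/(1-b)$. Integration by parts bounds the integral by
$$3p\,\big(1+\log(1/\zeta)\big)\le3p\,\big(1+\log(2\tau/\varepsilon)\big).$$
This is at most $\varepsilon p\,\tau^{1/4}$, because $\tau>\varepsilon/(4\eta)$ and $\eta$ is small in terms of $\varepsilon$. $\blacksquare$

*Proof of Theorem 3.2.* The uniform history launches in case (I). A $2\eta$-ripe history launches by Lemma 3.6. In both cases, Lemma 3.5 gives the conclusion. $\blacksquare$

## 4 Implications for Bids and Payoffs

The *upper logarithmic density* of $A\subseteq\mathbb N$ is $\limsup_N\frac1{\log N}\sum_{t\in A,\,t\le N}\frac1t$.

**Theorem 4.1.** *For every $K\ge2$ there are a nonempty weakly open set $\mathcal F$ of distributions on $[0,1]$, a price $b^\star\in(0,1)$ and an integer $H_0$ with the following property. For every $F\in\mathcal F$ and $H\ge H_0$ there is $\gamma>0$ such that any two $\gamma$-mean-based bidders with exploration length $T_0$ satisfy both statements below, for $i=1,2$, with probability $1-e^{-\Omega(T_0)}$.*

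1. *The fraction of bidder $i$'s first $t$ bids that are below $b^\star$ has $\liminf\le1/K$ and $\limsup\ge1-1/K$.*
2. *The set of $t$ with $\mathcal U_i(t)<Kt\cdot\mathsf{Eq}(F)$ has upper logarithmic density at most $1/K$.*

*Proof.* Take $p$ small also in terms of $K$. Let $\mathcal S$ consist of the uniform history and the closure of the $\eta$-ripe histories. Let $\mathcal G$ be the set of paths that satisfy (a)–(c) of Theorem 3.2 for some $T'\in[1/(17p),\Lambda]$.

The set $\mathcal G$ is open, since $u_i$ is continuous and $S_j(b^\star-)$ is lower semicontinuous in the history. By Theorem 3.2, it contains all valid trajectories starting in $\mathcal S$. Let $\rho$ be given by Theorem 2.3.

Let $\mathcal F$ consist of the $F$ at distance less than $\rho$ from $F_0$ with $\mathsf{Eq}(F)<2p$ and $F((1-2\sigma,1])>\frac34$. This set is open and contains $F_0$. Choose $H_0\ge\max\{1/\rho,1/\sigma\}$ so large that, with probability $1-e^{-\Omega(T_0)}$, exploration ends within $\rho$ of the uniform history.

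Apply Theorem 2.3 at $n_0=T_0$. Then apply it inductively at $n_{k+1}=T'_kn_k$, where $T'_k$ is the time provided by $\mathcal G$. Every rescaled path lies in $\mathcal G$.

By (R3), the fraction of bids below $b^\star$ at time $n_k$, for $k\ge1$, is at most $2p^{1/4}$. By (b), it exceeds $1-3p^{1/4}$ somewhere in $[n_k,n_{k+1}]$. This proves the first statement.

For the second, let $4n_k\le t\le n_{k+1}$. Types above $1-2\sigma$ can bid one grid step above the bid that attains $u_i$. So (c) gives
$$\mathcal U_i(t)\ge\tfrac1{18}\,pt\,(n_{k+1}/t)^{1/3}.$$
This is at least $2Kpt$ when $t\le n_{k+1}/(36K)^3$. The exceptional horizons in each cycle therefore have logarithmic length $O(\log K)$. Each cycle has logarithmic length between $\log(1/(17p))$ and $\log\Lambda$. Taking $p$ small proves the claim. $\blacksquare$

Since $\mathcal F$ is weakly open, it contains distributions with smooth positive densities. It also contains distributions with full support on any sufficiently fine value grid. By the first statement, the empirical bid distributions have no limit at all. In particular, they converge to no equilibrium of the grid auction.

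**Remark.** Replace values by costs $1-v$ and bids by prices $1-b$. The auction becomes a Bertrand duopoly with private costs, whose expected equilibrium price is $O(p)$ near $F_0$. Revenue is at least profit. So no-regret mean-based sellers charge an arbitrarily large multiple of the equilibrium price, on average, at most horizons.

## Appendix A: From Discrete Play to Valid Trajectories

We first pass to continuous time on a fixed grid, using the standard argument for stochastic approximation [2]. We then refine the grid.

For fixed $F$ and $H$, let $\mathsf{BR}_i(S)$ be the set of bid distributions obtained when $v\sim F$ and each type randomizes over maximizers of $(v-b)W_i(b)$. This correspondence has nonempty compact convex values and a closed graph.

A *grid trajectory* is a Lipschitz path of histories supported on the grid, with mass one at time $1$, in which bidder $i$'s bid measure has derivative in $\mathsf{BR}_i(S(\cdot,t))$ for almost every $t$.

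**Lemma A.1.** *Fix $F$, $H$ and $\rho>0$. There is $\gamma>0$ such that, for any two $\gamma$-mean-based bidders, the following holds with probability $1-e^{-\Omega(T_0)}$. For all $n\ge T_0$, the path $t\mapsto S(\cdot,nt)/n$ on $[1,\Lambda]$ is within $\rho$ of a grid trajectory.*

*Proof.* Compare the count of each bid with the sum of its conditional probabilities. By the Hoeffding–Azuma inequality [5] and a union bound, with probability $1-e^{-\Omega(T_0)}$ they differ by at most $\gamma t$ for all $t\ge T_0$. We claim that this event suffices when $\gamma$ is small and $T_0\ge1/\gamma$.

If not, take counterexamples with $\gamma\to0$ and $n\to\infty$. A subsequence of the rescaled paths converges uniformly to a Lipschitz path $S$.

Fix $t$ and a closed convex neighborhood of $\mathsf{BR}_i(S(\cdot,t))$. By compactness and Definition 2.1, late in the sequence all conditional bid distributions at rescaled times near $t$ lie in this neighborhood. Hence so do the difference quotients of $S$ at $t$ over short intervals. So $S$ is a grid trajectory, a contradiction. $\blacksquare$

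**Lemma A.2.** *Let $S^k$ be grid trajectories for $(F^k,H^k)$, where $F^k\to F_0$ and $H^k\to\infty$. Suppose their initial histories converge to a history with $U_i(1-\sigma)>0$ for both $i$. Then a subsequence converges to a valid trajectory.*

*Proof.* By Arzelà–Ascoli, we may assume $S^k\to S$ uniformly. Index types by quantiles $q\in(0,1)$, with values $v^k(q)\to v(q)$ for almost every $q$. By splitting intervals of quantiles, write bidder $i$'s current bid distribution as the law of a jointly measurable optimal bid $b^k_i(q,t)$.

*High types.* Let $U^k_i$ denote the best score on the grid. We have $S^k_j(b-)\le W^k_i(b)\le S^k_j(b)$. So $\liminf U^k_i\ge U_i$, by using grid bids slightly above an optimal bid. Moreover, if $b^k\to b$, then $\limsup W^k_i(b^k)\le S_j(b)$.

It follows that $U^k_i(v^k(q),t)\to U_i(v(q),t)$, and that limits of optimal bids are optimal. Hence $b^k_i(q,t)\to\beta_i(v(q),t)$ for almost all $(q,t)$ with $q>p$.

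*Low types.* Fix $\bar v>0$, and take $k$ so large that $F^k([0,\bar v])>0$. We claim that types $v\le\bar v$ bid at most $\bar v$ at almost all times. Once bidder $j$ has mass on $[0,\bar v]$, higher bids have negative score for these types of bidder $i$. So they bid at most $\bar v$, and bidder $i$ immediately has mass on $[0,\bar v]$ too.

It remains to exclude an initial interval on which neither bidder has such mass. Let $l_i$ be the lowest bid in the support of bidder $i$'s history. It is monotone and takes finitely many values, so $l_1$ and $l_2$ are both constant on some subinterval.

On that subinterval, the types $v\le\bar v$ bid above their values. Their optimal bids must therefore have $W_i=0$, which means they lie below $l_j$. This forces $l_1<l_2$ and $l_2<l_1$, a contradiction. Since $\bar v$ was arbitrary, $b_i^k(q,t)\to0$ for almost all $(q,t)$ with $q<p$.

*The two conditions.* Dominated convergence now gives (V1).

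For (V2), let $\chi^k_i(q_1,q_2,t)\in\{0,\frac12,1\}$ be bidder $i$'s probability of winning. The best grid score is a maximum of finitely many Lipschitz functions of time. At almost every time, its derivative equals that of any maximizer. Thus
$$\partial_tU^k_i(v^k(q_i),t)=\big(v^k(q_i)-b^k_i(q_i,t)\big)\int_0^1\chi^k_i\,dq_j.$$
Pass to a subsequence along which $\chi^k_i$ converges weak-$*$ in $L^\infty$. The bids converge almost everywhere, so the limit equals $1$ almost everywhere on $\{\beta_i>\beta_j\}$, and the displayed identity passes to the limit. Averaging the limit over the quantiles of the zero type gives (V2). $\blacksquare$

*Proof of Theorem 2.3.* We claim that for small $\rho$ the following holds. If $F$ is within $\rho$ of $F_0$ and $H\ge1/\rho$, then $\mathcal G$ contains every path within $\rho$ of a grid trajectory that starts within $2\rho$ of $\mathcal S$.

Otherwise, take counterexamples with $\rho\to0$. By compactness of $\mathcal S$ and Lemma A.2, a subsequence converges to a valid trajectory starting in $\mathcal S$. That trajectory lies in the open set $\mathcal G$, a contradiction.

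Fix such a $\rho$, and choose $\gamma$ by Lemma A.1. $\blacksquare$
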